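\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\cBr}{{}^c\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Hc}{\mathrm{H}_{\mathrm{c}}}
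\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\wZ}{\widetilde{Z}}

\begin{document}
\title[Brauer groups of $\Hcal_g$ via double roots]{Brauer groups of moduli of hyperelliptic curves via forms with two double roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Di Lorenzo and Pirisi's formula for the Brauer group of the stack $\Hcal_g$ of hyperelliptic curves. It covers every genus $g\geq 2$, every field of characteristic other than two, and all torsion prime to the characteristic. Cohomological invariants are replaced by a single diagram chase on the discriminant of binary forms.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Brauer groups and discriminants}
After Antieau and Meier's work on the stack of elliptic curves \cite{AM}, Di Lorenzo and Pirisi \cite{DLP} determined the Brauer group of the stack $\Hcal_g$ of smooth hyperelliptic curves, away from the characteristic. They first describe the cohomological invariants of $\Hcal_g$ in all degrees, with coefficients in a torsion cycle module, and then read off the Brauer group in degree two. This requires equivariant Chow groups with coefficients, the norm residue theorem, the invariants of $\mathrm{S}_n$ and $\PGL_2$, and an induction on the degree of binary forms, with separate arguments for odd and even torsion. They remark that for their method degree two alone seems no easier.

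Later work on other moduli problems points to a shorter route. The same authors computed the Brauer groups of stacks of plane curves, again through cohomological invariants, by resolving the discriminant and examining the curves with two nodes \cite{DLP3}. Hartlieb and Pi \cite{HP} used the $2$-nodal locus to show that, under an ampleness condition, the smooth locus of a linear system on a simply connected smooth projective variety has Brauer group at most $\ZZ/2\ZZ$. For binary forms a bound of this kind has a half-page proof, and we will see that the rest of the computation then needs only classical facts about conics, Clifford algebras and Galois descent.

\subsection*{Main result}
For a torsion abelian group $A$ and a prime $c$, write ${}^cA$ for the prime-to-$c$ part of $A$, and put ${}^0A=A$. We prove the following statement, which is Main Theorem 1 of \cite{DLP}.

\begin{maintheorem}[Di Lorenzo--Pirisi]
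Fix $g\geq 2$. Put $r_g=0$ for $g$ even, $r_g=1$ for $g$ odd, and $\ell_g=2^{r_g}(4g+2)$. Over any field $k$ of characteristic $c\neq 2$,
\[
\cBr(\Hcal_g)\simeq \cBr(k)\oplus \Hh^1\big(k,{}^c(\ZZ/\ell_g\ZZ)\big)\oplus(\ZZ/2\ZZ)^{\oplus(1+r_g)}.
\]
\end{maintheorem}

Write $\Hcal_g=[U/G]$, where $U$ is the space of square-free binary forms of degree $2g+2$. Over a separably closed field the proof is a count.
\begin{enumerate}
\item The group $\cBr'(U)$ has at most two elements, because a form with two double roots has two preimages in the resolution of the discriminant.
\item The kernel of $\Br'(\Hcal_g)\to\Br'(U)$ is generated by the class of the universal conic, which has order $2^{r_g}$.
\item A Clifford algebra built from the Weierstrass points gives a class of order two that survives on $U$.
\end{enumerate}
Both classes are defined over the prime field, so over a general field they span a direct summand. The Hochschild--Serre spectral sequence supplies the other two summands.

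No result of \cite{DLP}, \cite{DLP3} or \cite{HP} is used. In particular we bypass the description of the cohomological invariants of $\Hcal_g$ (Main Theorem 2 of \cite{DLP}), and we do not reprove it.

The ideas we combine have the following sources. Step (1) is the analogue for binary forms of the bounds in \cite{DLP3,HP}. Its proof follows the method of Arnold \cite{Arn} and Vassiliev \cite{Vas}: pass to the discriminant by duality, then resolve it. Step (2) is a hands-on instance of Sansuc's exact sequence for torsors \cite[Prop.~6.10]{San}, and it uses the vector bundle trick of \cite{Tot}. That the Weierstrass points and the conic provide the generators is due to Di Lorenzo and Pirisi \cite{DLPeven,DLP}, and the Brauer class of a trace form was studied by Serre \cite{Ser}.

\subsection*{Outline of the paper}
Section \ref{sec:prelim} lists the general facts we rely on. In Section \ref{sec:Hg} we recall the presentation of $\Hcal_g$ and compute its units and line bundles. Section \ref{sec:U} contains step (1). In Section \ref{sec:Br} we carry out steps (2) and (3) and deduce the Main Theorem.

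\subsection*{Notation}
The field $k$ has characteristic $c\neq2$ and separable closure $k_s$. We fix $g\geq2$ and set $n=2g+2$. All cohomology is \'etale. A variety is a reduced separated scheme of finite type over $k$, and closed subsets carry the reduced structure.

\section{Preliminaries}\label{sec:prelim}

\subsection{Brauer groups of Deligne--Mumford stacks}
Let $\Xcal$ be a smooth separated Deligne--Mumford stack of finite type over $k$. The group $\Br'(\Xcal)=\Hh^2(\Xcal,\Gm)$ is torsion, and it contains the group $\Br(\Xcal)$ of classes of Azumaya algebras \cite[Prop.~2.5]{AM}.

\begin{prop}\label{prop:Br}\leavevmode
\begin{enumerate}
\item Restriction to a dense open substack of $\Xcal$ is injective on $\Br'$.
\item Let $\Ycal\to\Xcal$ be finite, \'etale and surjective. A class in $\Br'(\Xcal)$ whose pullback lies in $\Br(\Ycal)$ belongs to $\Br(\Xcal)$.
\end{enumerate}
\end{prop}
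\begin{proof}
For (1) see \cite[Prop.~2.5(iv)]{AM}. Part (2) is Gabber's lemma \cite[Ch.~II, Lemma 4]{Gab}; see \cite[Rmk.~2.6]{AM} for the case of stacks.
\end{proof}

Let $\Br_1(\Xcal)$ be the kernel of $\Br'(\Xcal)\to\Br'(\Xcal_{k_s})$. The next lemma is standard.

\begin{lm}\label{lm:HS}
Assume that $\Xcal$ has a $k$-point and that $\OO(\Xcal_{k_s})^*=k_s^*$. Then $\Br_1(\Xcal)$ is contained in $\Br(\Xcal)$, and
\[
\Br_1(\Xcal)\simeq\Br(k)\oplus\Hh^1(k,\Pic(\Xcal_{k_s})).
\]
\end{lm}
\begin{proof}
A class in $\Br_1(\Xcal)$ dies over a finite separable extension of $k$, so it lies in $\Br(\Xcal)$ by Proposition \ref{prop:Br}(2). Now take the Hochschild--Serre spectral sequence
\[
E_2^{p,q}=\Hh^p(k,\Hh^q(\Xcal_{k_s},\Gm))\Rightarrow\Hh^{p+q}(\Xcal,\Gm).
\]
The $k$-point gives retractions of the edge maps $E_2^{p,0}=\Hh^p(k,\Gm)\to\Hh^p(\Xcal,\Gm)$, so every differential into the bottom row vanishes. Hence $\Br_1(\Xcal)$ is an extension of $E_2^{1,1}$ by $E_2^{2,0}=\Br(k)$, and the retraction splits it.
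\end{proof}

\subsection{Quaternion algebras and Clifford algebras}

\begin{prop}\label{prop:quat}
Let $K$ be a field containing $k$.
\begin{enumerate}
\item If $Q$ is a quaternion algebra over $K$ with associated conic $C$, the kernel of $\Br(K)\to\Br(K(C))$ is $\{0,[Q]\}$.
\item The quaternion algebra $(s,t)$ over the rational function field $k(s,t)$ is not split.
\item The Clifford algebra of a nondegenerate quadratic bundle of even rank on $\Xcal$ is an Azumaya algebra. Its formation commutes with pullback, and its class is killed by $2$.
\item Over $K$, the Clifford algebra of the orthogonal sum of $\langle a,b\rangle$ and a hyperbolic form is Brauer equivalent to $(a,b)$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (1) is due to Witt; see \cite[Thm.~5.4.1]{GS}. For (2), the equation $sX^2+tY^2=Z^2$ has no nonzero solution in $k[s,t]$, since the lexicographic leading monomials of its nonzero terms have distinct exponents modulo $2$. For (3) and (4) see \cite[Ch.~IV, \S\S1--2]{Knu} and \cite[Ch.~V]{Lam}. Statement (3) passes from schemes to stacks because being Azumaya is an \'etale local property, and reversing products identifies a Clifford algebra canonically with its opposite.
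\end{proof}

\subsection{Cohomology with compact support}\label{sec:Hc}
Suppose that $k$ is algebraically closed. Let $m$ be a positive integer invertible in $k$, put $\Lambda=\ZZ/m\ZZ$, and fix an isomorphism $\Lambda\simeq\mu_m$. For a variety $X$ of dimension $d$ we write $\Hc^i(X)=\Hc^i(X,\Lambda)$. We need five basic properties of these finite groups; see \cite[Ch.~VI]{Mil} or \cite[Exp.~XVII, XVIII]{SGA4}.
\begin{enumerate}
\item[(C1)] A closed subset $Z\subset X$ gives an exact sequence
\[
\cdots\to\Hc^{i-1}(Z)\to\Hc^i(X\smallsetminus Z)\to\Hc^i(X)\to\Hc^i(Z)\to\cdots.
\]
Pullback along a proper map $\pi:X'\to X$ maps it to the sequence of the pair $\pi^{-1}(Z)\subset X'$.
\item[(C2)] We have $\Hc^i(X)=0$ for $i>2d$, and $\Hc^i(\bA^d)=0$ for $i\neq2d$.
\item[(C3)] A proper map that is bijective on $k$-points induces isomorphisms on all $\Hc^i$.
\item[(C4)] If $X$ is irreducible, the trace map identifies $\Hc^{2d}(X)$ with $\Lambda$. Pullback along a proper surjection $X'\to X$ of irreducible varieties of dimension $d$ then becomes multiplication by $[k(X'):k(X)]$.
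\item[(C5)] If $X$ is smooth and irreducible, $\Hh^i(X,\Lambda)$ is dual to $\Hc^{2d-i}(X)$.
\end{enumerate}

\section{The stack of hyperelliptic curves}\label{sec:Hg}

The stack $\Hcal_g$ is a smooth closed substack of $\mathcal{M}_g$, hence a separated Deligne--Mumford stack of finite type. Let $V\simeq\bA^{n+1}$ be the space of forms of degree $n$ in two variables $x,y$. Let $\delta$ be the discriminant, $\Delta\subset V$ its zero locus, and $U=V\smallsetminus\Delta$. We define a group $G$ with a linear action on $V$ as follows.
\begin{itemize}
\item For $g$ even, $G=\GL_2$ and $A\cdot f=\det(A)^g\,f\circ A^{-1}$.
\item For $g$ odd, $G=\PGL_2\times\Gm$ and $([A],u)\cdot f=u^{-2}\det(A)^{g+1}f\circ A^{-1}$.
\end{itemize}

\begin{thm}[Arsie--Vistoli]
There is an isomorphism $\Hcal_g\simeq[U/G]$.
\end{thm}
\begin{proof}
See \cite[Cor.~4.7]{AV}.
\end{proof}

We write $\rho:U\to\Hcal_g$ for the resulting $G$-torsor. At least one of the forms $x^n-y^n$ and $x^n-xy^{n-1}$ lies in $U(k)$, so $\Hcal_g$ has a $k$-point.

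For $p\in\PP^1$ let $l_p$ be a nonzero linear form vanishing at $p$, and set
\[
\wD=\{(p,f)\in\PP^1\times V : l_p^2\text{ divides }f\}.
\]
This is a vector bundle of rank $n-1$ over $\PP^1$. The second projection is a proper surjection $\pi:\wD\to\Delta$.

The character group of $G$ is infinite cyclic. It is generated by $\chi=\det$ for $g$ even, and by the projection $\chi$ to $\Gm$ for $g$ odd. The Picard group of $\Hcal_g$ is known (\cite[Thm.~5.1]{AV}, \cite{GV}). We include the argument, which also gives the units and needs only $c\neq2$.

\begin{lm}\label{lm:Pic}
We have $\OO(\Hcal_{g,k_s})^*=k_s^*$, and $\Pic(\Hcal_{g,k_s})\simeq\ZZ/\ell_g\ZZ$ with trivial Galois action.
\end{lm}
\begin{proof}
We work over $k_s$. The hypersurface $\Delta=\pi(\wD)$ is geometrically irreducible. If $h$ has degree $n-2$, distinct roots and $h(0,1)\neq0$, then
\[
\delta\big((x^2-\tau y^2)h\big)=\pm4\tau\,\mathrm{disc}(h)\,\mathrm{Res}(x^2-\tau y^2,h)^2
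\]
has a simple zero at $\tau=0$. So $\delta$ is geometrically irreducible as a polynomial, and $\OO(U)^*=k_s^*\cdot\delta^{\ZZ}$. The identities $\delta(\lambda f)=\lambda^{2n-2}\delta(f)$ and $\delta(f\circ A)=\det(A)^{n(n-1)}\delta(f)$ give, for both parities of $g$,
\begin{equation}\label{eq:weight}
\delta(\gamma\cdot f)=\chi(\gamma)^{-\ell_g}\,\delta(f)\qquad(\gamma\in G).
\end{equation}
Hence the $G$-invariant units on $U$ are constant.

Since $\Pic(U)=0$, the group $\Pic([U/G])$ consists of the cocycles $e:G\times U\to\Gm$ modulo the coboundaries of units on $U$. As $G\times\Delta$ is a prime divisor of $G\times V$ with equation $\delta$, we can write $e(\gamma,f)=v(\gamma)\delta(f)^j$ with $v\in\OO(G)^*$. The condition $e(1,f)=1$ forces $j=0$, and the cocycle condition then says that $v$ is a character. By \eqref{eq:weight} the coboundaries are the powers of $\chi^{\ell_g}$. Thus the Picard group is cyclic of order $\ell_g$, and its generator $\chi$ is defined over $k$.
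\end{proof}

\section{The Brauer group of the space of square-free forms}\label{sec:U}

\begin{prop}\label{prop:U}
If $k$ is separably closed, then $\cBr'(U)$ has at most two elements.
\end{prop}
\begin{proof}
Let $m$ be invertible in $k$. By the Kummer sequence, $\Hh^2(U,\mu_m)$ surjects onto the $m$-torsion of $\Br'(U)$. It is therefore enough to show that $\Hh^2(U,\mu_m)$ has at most two elements for every such $m$. This group is unchanged by purely inseparable extensions of $k$, so we may take $k$ algebraically closed and use the notation of Subsection \ref{sec:Hc}.

As $U$ has dimension $n+1$, the group $\Hh^2(U,\Lambda)$ is dual to $\Hc^{2n}(U)$ by (C5). Applying (C1) and (C2) to $\Delta\subset V$ gives $\Hc^{2n}(U)\simeq\Hc^{2n-1}(\Delta)$. We will bound the last group by comparing $\Delta$ with $\wD$.

The variety
\[
Y=\{(p,q,f)\in\PP^1\times\PP^1\times V : l_p^2l_q^2\text{ divides }f\}
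\]
is a vector bundle of rank $n-3$ over $\PP^1\times\PP^1$. Let $\wZ\subset\wD$ and $Z\subset\Delta$ be its images under the maps sending $(p,q,f)$ to $(p,f)$ and to $f$. These maps are proper and have finite fibres where $f\neq0$. So $\wZ$ and $Z$ are closed and irreducible of dimension $n-1$.

We have $\pi^{-1}(Z)=\wZ$. Indeed, suppose that $l_p^2$ and $l_q^2l_{q'}^2$ both divide $f$. If $p$ is one of $q,q'$, then $(p,f)\in\wZ$ by definition. Otherwise $l_p^2l_q^2$ divides $f$, and again $(p,f)\in\wZ$.

By (C2) we have $\Hc^{2n-1}(Z)=0$. Also $\Hc^{2n-1}(\wD)=0$ by (C1) and (C2), since $\wD$ is the union of an open $\bA^n$ and a closed $\bA^{n-1}$. Therefore (C1) gives a commutative diagram with exact rows
\[
\xymatrix@C=1.6pc{
\Hc^{2n-2}(Z)\ar[r]\ar[d]_{a} & \Hc^{2n-1}(\Delta\smallsetminus Z)\ar[r]\ar[d]_{b} & \Hc^{2n-1}(\Delta)\ar[r] & 0\\
\Hc^{2n-2}(\wZ)\ar[r] & \Hc^{2n-1}(\wD\smallsetminus\wZ)\ar[r] & 0. &
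}
\]
A form in $\Delta\smallsetminus Z$ is nonzero and has exactly one multiple root, so $b$ is an isomorphism by (C3). Hence $\Hc^{2n-1}(\Delta)$ is a quotient of the cokernel of $a$.

A general form in $Z$ has exactly two multiple roots, so $\wZ\to Z$ has separable degree $2$. Its inseparable degree is $1$ or a power of $c$, hence a unit in $\Lambda$. By (C4) the cokernel of $a$ is $\Lambda/2\Lambda$, which has at most two elements.
\end{proof}

\section{The Brauer group of $\Hcal_g$}\label{sec:Br}

We first construct two Azumaya algebras on $\Hcal_g$. Let $G$ act on $\PP^1$ through the natural map $G\to\PGL_2$.

The scheme of roots $\{(p,f)\in\PP^1\times U: f(p)=0\}$ is $G$-invariant, and it is finite \'etale of degree $n$ over $U$. It descends to a finite \'etale cover of $\Hcal_g$, the scheme of Weierstrass points. Let $\Wcal$ be the corresponding sheaf of \'etale algebras. The trace form $z\mapsto\mathrm{Tr}(z^2)$ on $\Wcal$ is nondegenerate of even rank $n$. We denote by $\alpha\in\Br(\Hcal_g)$ the class of its Clifford algebra.

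The $G$-torsor $\rho$ induces a $\PGL_2$-torsor over $\Hcal_g$, that is, a quaternion Azumaya algebra $\Bcal$. Its conic is the universal conic $[(\PP^1\times U)/G]$. We denote its class by $\beta\in\Br(\Hcal_g)$.

Both constructions commute with extensions of $k$, and $2\alpha=2\beta=0$.

\begin{lm}\label{lm:nonzero}
Let $k$ be separably closed. Then:
\begin{enumerate}
\item $\rho^*\alpha\neq0$;
\item $\beta$ has order $2^{r_g}$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $K=k(s,t)$, and recall from Proposition \ref{prop:quat}(2) that $(s,t)\neq0$ in $\Br(K)$.

(1) Choose distinct $a_1,\dots,a_{n-4}\in k$ and consider the point
\[
f=(x^2-sy^2)(x^2-ty^2)\prod_{i=1}^{n-4}(x-a_iy)\in U(K).
\]
The fibre of $\Wcal$ at $f$ is $K(\sqrt s)\times K(\sqrt t)\times K^{n-4}$, with trace form $\langle2,2s,2,2t,1,\dots,1\rangle$. Since $2$ and $-1$ are squares in $k$, this form is the orthogonal sum of $\langle s,t\rangle$ and $g$ hyperbolic planes. By Proposition \ref{prop:quat}(4), the value of $\rho^*\alpha$ at $f$ is $(s,t)$.

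(2) For $g$ even the $\PGL_2$-torsor defining $\Bcal$ comes from a $\GL_2$-torsor, so $\beta=0$. For $g$ odd $\PGL_2$ is a direct factor of $G$, so there is a $G$-torsor $T$ over $K$ whose quaternion algebra is $(s,t)$. The twist $(T\times V)/G$ is the affine space of a $K$-vector space, because $G$ acts linearly on $V$. As $K$ is infinite, its nonempty open subset $(T\times U)/G$ has a $K$-point. Such a point is an equivariant map $T\to U$, hence a $K$-point of $[U/G]$ with underlying torsor $T$. The value of $\beta$ there is $(s,t)$.
\end{proof}

\begin{lm}\label{lm:kernel}
The kernel of $\rho^*:\Br'(\Hcal_g)\to\Br'(U)$ is $\{0,\beta\}$.
\end{lm}
\begin{proof}
A torsor becomes trivial on its own total space, so $\rho^*\beta=0$.

For the converse we first find a point of $\Hcal_g$ that detects all Brauer classes. Embed $G$ in some $\GL_N$, and let it act by left multiplication on the space $\mathrm{M}_N$ of $N\times N$ matrices. Then $\Ecal=[(U\times\mathrm{M}_N)/G]$ is a vector bundle over $\Hcal_g$, and it is irreducible. Its open substack $[(U\times\GL_N)/G]$ has trivial stabilizers, so it is an algebraic space and contains a dense open affine scheme. Let $K$ be the function field of this scheme, and let $\xi:\Spec(K)\to\Hcal_g$ be the induced map. The pullback $\xi^*$ is the composite
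\[
\Br'(\Hcal_g)\longrightarrow\Br'(\Ecal)\longrightarrow\Br(K).
\]
The first arrow is injective because $\Ecal$ has a zero section. The second is injective by Proposition \ref{prop:Br}(1), after passing to the limit over dense open affine subschemes. So $\xi^*$ is injective.

Let $C$ be the conic of the quaternion algebra $\xi^*\Bcal$. By Hilbert's Theorem 90, a $G$-torsor over a field is trivial as soon as its quaternion algebra is split. Hence the pullback of the torsor $\rho$ to $K(C)$ is trivial, which means that $\Spec(K(C))\to\Hcal_g$ factors through $U$.

Now suppose that $\rho^*\theta=0$. Then $\xi^*\theta$ dies in $\Br(K(C))$, so $\xi^*\theta\in\{0,\xi^*\beta\}$ by Proposition \ref{prop:quat}(1). As $\xi^*$ is injective, $\theta\in\{0,\beta\}$.
\end{proof}

We can now prove the Main Theorem, together with a description of the last summand.

\begin{thm}
Over any field $k$ of characteristic $c\neq2$ we have
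\[
\cBr(\Hcal_g)=\cBr'(\Hcal_g)\simeq\cBr(k)\oplus\Hh^1\big(k,{}^c(\ZZ/\ell_g\ZZ)\big)\oplus(\ZZ/2\ZZ)^{\oplus(1+r_g)}.
\]
The last summand has basis $\alpha$ for $g$ even, and $\alpha,\beta$ for $g$ odd.
\end{thm}
\begin{proof}
Let $S\subset\cBr(\Hcal_g)$ be the subgroup generated by $\alpha$ if $g$ is even, and by $\alpha$ and $\beta$ if $g$ is odd. These $1+r_g$ generators are killed by $2$. Over $k_s$ they are linearly independent over $\ZZ/2\ZZ$, by Lemma \ref{lm:nonzero} and the equality $\rho^*\beta=0$. On the other hand, Lemmas \ref{lm:kernel} and \ref{lm:nonzero}(2) and Proposition \ref{prop:U} give
\[
|\cBr'(\Hcal_{g,k_s})|\leq2^{r_g}\,|\cBr'(U_{k_s})|\leq2^{1+r_g}.
\]
So $S\simeq(\ZZ/2\ZZ)^{\oplus(1+r_g)}$, and $S$ maps isomorphically onto $\cBr'(\Hcal_{g,k_s})$. Therefore
\[
\cBr'(\Hcal_g)=\cBr_1(\Hcal_g)\oplus S.
\]

Since $\Hcal_g$ has a $k$-point, Lemmas \ref{lm:HS} and \ref{lm:Pic} show that $\Br_1(\Hcal_g)$ is contained in $\Br(\Hcal_g)$ and that
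\[
\Br_1(\Hcal_g)\simeq\Br(k)\oplus\Hh^1(k,\ZZ/\ell_g\ZZ).
\]
Thus both summands of $\cBr'(\Hcal_g)$ consist of classes of Azumaya algebras. Finally, the prime-to-$c$ part of $\Hh^1(k,\ZZ/\ell_g\ZZ)$ is $\Hh^1(k,{}^c(\ZZ/\ell_g\ZZ))$, which gives the formula.
\end{proof}

\end{document}
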